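\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A Short Proof of Stable Transfer]{A Short Proof of Stable Transfer for $\mathrm{SL}_\ell(F)$ and $\mathrm{GL}_\ell(F)$ in the unramified case, $\ell$ an odd prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\St}{\mathfrak{S}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\OO}{\mathcal{O}_E}
\newcommand{\pE}{\mathfrak{p}_E}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\kk}{\mathfrak{f}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tS}{\widetilde{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

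\begin{document}

\begin{abstract}
Let $F$ be a nonarchimedean local field of characteristic $0$ and $\ell$ an odd prime. We give a short proof of Johnstone's theorem on the stable transfer factor and the stable transfer operator for an unramified elliptic maximal torus of $\mathrm{SL}_\ell$ or $\mathrm{GL}_\ell$. One averaging lemma and a volume count replace the supercuspidal character tables and their summation, and the residual characteristic is arbitrary. We also recover the explicit formula for the transfer factor.
\end{abstract}

\maketitle

\section*{Introduction}

An $L$-embedding $\phi:{^LH}\to{^LG}$ over a local field $F$ should take stable tempered characters of $H(F)$ to those of $G(F)$. Langlands \cite{SetT} asked whether this map has a kernel $\Theta_\phi$, the stable transfer factor, on the product of the two Steinberg-Hitchin bases. Dually, he asked whether a test function on $G(F)$ can be transferred to one on $H(F)$ with the corresponding traces. This is Question A for functions with regular semisimple support and Question B in general. As in \cite{J}, a functional $\Theta$ on a tensor product of function spaces defines operators by
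$$\langle\Theta,f\otimes g\rangle=\langle\mathfrak{L}_\Theta(g),f\rangle=\langle\mathfrak{R}_\Theta(f),g\rangle .$$

For the tori of $\mathrm{SL}_2$ the answer is the Gelfand-Graev formula; see \cite{GGPS,SetT,Sak,LN}. Johnstone \cite{J} treated $G=\mathrm{SL}_\ell$ and $\tG=\mathrm{GL}_\ell$, with their unramified elliptic tori $T$ and $\tT$, in residual characteristic $p>2\ell$. He assembles the full character tables from \cite{Takahashi,SLL,LCE,DeBLCE}, computes their Fourier transforms case by case, and estimates the result on each class of tori. Sunohara \cite{Sun} has since answered Questions A and B in general, under a hypothesis on the local Langlands correspondence, by means of stable Paley-Wiener theorems; see also \cite{Wong}. His operators act on orbital integrals, whereas Johnstone's act on a larger space $C_b^\infty$ and have an explicit kernel.

We reprove the two main theorems of \cite{J}, with no condition on $p$. The function spaces are defined in \S\ref{notation} and the characters $\chi_\psi$ in \S\ref{param}.

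\begin{thm}\label{MAINSL}
Let $F$ be a nonarchimedean local field of characteristic $0$ and $\ell$ an odd prime. There are a linear map $\St_\phi:C_b^\infty(\A_G)\to C_{\mu_T}^\infty(T(F))$ and a functional $\Theta_\phi$ on $C_b^\infty(\A_G)\otimes C_c^\infty(T(F))$ such that
$$\mathfrak{L}_{\Theta_\phi}(\psi)=\chi_\psi\,d\eta_G,\qquad \mathfrak{R}_{\Theta_\phi}(f)=\St_\phi(f)\,d\mu_T$$
for every character $\psi$ of $T(F)$ and every $f\in C_b^\infty(\A_G)$. The normalized stable orbital integral of any $h\in C_c^\infty(G(F))$ belongs to $C_b^\infty(\A_G)$, and its transfer extends to an element of $C_c^\infty(T(F))$.
\end{thm}

\begin{thm}\label{MAINGL}
The same holds for $\tG$ and $\tT$, with a map $\St_{\widetilde\phi}:C_b^\infty(\A_{\tG})\to C^\infty_{\mu_{\tT}}(\tT(F))$ and a functional $\Theta_{\widetilde\phi}$ on $C_b^\infty(\A_{\tG})\otimes C^\infty(\tT(F))$.
\end{thm}

The definition of $C_b^\infty$ displayed in \cite{J} mentions only local constancy and support. The proofs there also use boundedness and, for $\tG$, invariance under an open subgroup of the centre. We include both in the definition, as the theorems are false otherwise (Remark \ref{necessary}).

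Like Johnstone, we take the Fourier transform of $\psi\mapsto\chi_\psi$. The difference is that we do not evaluate it. Let $\epsilon_\psi$ be what remains of $|D|^{1/2}\chi_\psi$ after subtracting the Weyl group sum of $\psi$. If $\psi$ has depth $r\ge1$, then $\epsilon_\psi$ is a rescaled copy of one of finitely many bounded functions, it lives on a set of volume $O(q^{-(\ell-1)r})$, and it depends only on the values of $\psi$ near the centre. There are $O(q^{(\ell-1)r})$ characters of depth $r$. Together they therefore contribute a bounded function supported within $q^{-r}$ of the centre, and summing over $r$ proves both theorems. The outside inputs are the construction of the representations, the Frobenius formula, and Harish-Chandra's boundedness theorems.

Our model for the representations is a polarized form of the construction of Howe and G\'erardin \cite{Howe,Ger}. The character values in Lemma \ref{average} are known \cite{Takahashi,DeThesis}, and cancellation by small conjugations is the usual way to find such values \cite{CH,ASformula}. The rescaling reflects the homogeneity behind the local character expansion \cite{LCE}. We prove both directly.

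Section \ref{notation} fixes notation, Section \ref{chars} studies $\epsilon_\psi$, and Section \ref{transfer} proves the theorems. Section \ref{explicit}, which that proof does not use, computes the kernel and compares it with the formula in \cite{J}.

\section{Notation and Conventions}\label{notation}

Let $\OF$, $\varpi$ and $\kk$ be the integers, a uniformizer and the residue field of $F$, and $q=|\kk|$. Let $E$ be the unramified extension of degree $\ell$, with integers $\OO$, maximal ideal $\pE$, residue field $\ee$, norm $N$ and Galois group $\langle\sigma\rangle$. A bar denotes reduction modulo $\varpi$. Put
$$\nu=\ell(\ell-1)/2,\qquad \tau=(q^\ell-1)/(q-1).$$
We identify $\tG(F)=\mathrm{Aut}_F(E)$, $\tT(F)=E^\times$ and $T(F)=\ker N$. Since $\ell$ is prime, the regular elements of $E^\times$ are those outside $F$. Let $M=\mathrm{End}_{\OF}(\OO)$, $K=M^\times$ and $U^0=\OO^\times$, and for $j\ge1$ let $K_j=1+\varpi^jM$ and $U^j=1+\pE^j$. Put $T_j=T(F)\cap U^j$. As $E/F$ is unramified, for $j\ge0$ we have
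\begin{equation}\label{Tj}
N(U^j)=U^j\cap F,\qquad T_j=\{u/\sigma(u):u\in U^j\},\qquad [T_0:T_{j+1}]=\tau q^{(\ell-1)j}.
\end{equation}

The base $\A_{\tG}(F)$ is the space of characteristic polynomials. Its separable part $\A$ is the set of regular semisimple classes of $\tG(F)$. Let $\A^c\subset\A$ consist of the classes of determinant $c$, so that $\A^1=\A_G(F)^{\mathrm{rss}}$. We regard functions on $\A$ as class functions, and write $t\sim a$ when $t\in E^\times$ lies in the class $a$. Let $\Delta=|D|^{1/2}$, where $D$ is the Weyl discriminant.

Let $\eta^c$ be $|c|^{-(\ell-1)/2}$ times a fixed additive Haar measure in the $\ell-1$ free coefficients on $\A^c$, and put $da=\Delta^{-1}d\eta^c$. The Jacobian of the map from eigenvalues to coefficients is a Vandermonde determinant, so
\begin{equation}\label{weyl}
\int_{\A^c}\varphi(a)\,da=\sum_{\tS}\frac1{|W_{\tS}|}\int_{s\in\tS(F),\ \det s=c}\varphi(s)\,ds .
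\end{equation}
Here $\tS$ runs over the finitely many classes of maximal tori, $W_{\tS}$ is the Weyl group in $\tG(F)$, and $ds$ is the translate of a fixed Haar measure on $\tS(F)\cap G(F)$. We scale so that the measure $d\mu_T=dt$ on $T(F)$ has mass $1$. Finally $\eta_G=\eta^1$, while $d\eta_{\tG}=d\eta^c\,d^\times c$ and $d\mu_{\tT}=dt\,d^\times c$.

\begin{lem}\label{volume}
For $r\ge1$ let $\A_r\subset\A$ be the set of classes meeting $F^\times K_r$. The $da$-volume of $\A_r\cap\A^c$ is $O(q^{-(\ell-1)r})$, uniformly in $c$. So is the $dt$-volume of $\{t\in F^\times U^r:Nt=c\}$.
\end{lem}
\begin{proof}
Let $\tS_r\subset\tS(F)$ consist of the elements whose eigenvalues are $\equiv1$ modulo $\varpi^r$. By \eqref{weyl} it suffices to bound the volume of $\{s\in F^\times\tS_r:\det s=c\}$. This set is a union of cosets of $\tS_r\cap G(F)$. Their number is at most the number of $\ell$-th roots of unity in $\OF/\varpi^r$, which is at most $[\OF^\times:(\OF^\times)^\ell]$. For large $r$ the logarithm identifies $\tS_r\cap G(F)$ with $\varpi^r$ times a fixed lattice of rank $\ell-1$.
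\end{proof}

The space $C_b^\infty(\A_G)$ consists of the bounded, locally constant functions on $\A^1$ which vanish outside a compact subset of $\A_G(F)$. The space $C_b^\infty(\A_{\tG})$ is defined in the same way on $\A$, with the requirement that each function be invariant under some open subgroup of $F^\times$. The spaces $C^\infty_{\mu_T}(T(F))$ and $C^\infty_{\mu_{\tT}}(\tT(F))$ consist of the locally constant functions on the regular set which are integrable and vanish outside a compact subset of the torus.

We use two theorems of Harish-Chandra. First, if $\chi$ is an irreducible character of $\tG(F)$, then $\Delta\chi$ is bounded on the regular part of each compact set \cite[Theorem 16.3]{HC99}. Using companion matrices, the same follows for compact subsets of the base. Second, normalized orbital integrals of a test function $h$ are locally constant and bounded on the regular set \cite[Theorem 14]{HC70}. The normalized stable orbital integral $f_h$ vanishes outside the image of the support of $h$, and for $\tG$ it inherits from $h$ invariance under an open subgroup of $F^\times$. Thus $f_h\in C_b^\infty$. With compatible measures, $\int h\chi=\int f_h\chi\,d\eta$ for stable $\chi$.

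\section{Characters and Parameterizations}\label{chars}

\subsection{The Stable Characters}\label{param}

The natural embedding $\widetilde\phi$ takes a unitary character $\psi$ of $E^\times$ to the parameter $\mathrm{Ind}_{W_E}^{W_F}\psi$. Let $\pi_\psi$ be the corresponding representation of $\tG(F)$ and $\chi_\psi$ its character. The stable character of $G(F)$ which $\phi$ attaches to $\psi|_{T(F)}$ is the restriction of $\chi_\psi$ \cite{GK}. For $z\in F^\times$ and a character $\omega$ of $F^\times$ we have
\begin{equation}\label{twist}
\chi_\psi(za)=\psi(z)\chi_\psi(a),\qquad \chi_{\psi\cdot(\omega\circ N)}(a)=\omega(\det a)\chi_\psi(a).
\end{equation}
In particular $\chi_\psi(a)=0$ unless $\det a$ is a norm. The representation $\pi_1$ is the principal series induced from the $\ell$ characters of $F^\times/N(E^\times)$.

The \emph{depth} of $\psi$ is the least $r\ge0$ such that $\psi$ is trivial on $T_{r+1}$. Call $\psi$ \emph{minimal} if it is then trivial on $U^{r+1}$. Every character of $T(F)$ has a minimal extension to $E^\times$. Choose one for each, extending $1$ by $1$, and let $\Psi_r$ be the set of those chosen which have depth $r$. Every character of $E^\times$ is then $\psi\cdot(\omega\circ N)$ with a unique $\psi\in\bigcup_r\Psi_r$.

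If $\psi$ is minimal of depth $r\ge1$, then $\lambda(e)=\psi(1+\varpi^re)$ is an additive character of $\ee$. By \eqref{Tj} it is not fixed by $\sigma$, and hence not by any $\sigma^i\ne1$.

\subsection{A Monomial Model}\label{model}

Each $x\in M$ is uniquely $\sum_{i\in\mathbb{Z}/\ell}x_i\sigma^i$ with $x_i\in\OO$. For $m\ge1$ and $0<i<\ell/2$ put $m_i=\lceil m/2\rceil$ and $m_{-i}=\lfloor m/2\rfloor+1$, so that $m_i+m_{-i}=m+1$. This is where we use that $\ell$ is odd. Define
$$\nn_m=\bigoplus_{i\ne0}\pE^{m_i}\sigma^i,\qquad R_m=\OO\oplus\nn_m,\qquad H_m=R_m\cap K .$$
Thus $R_1=\OO+\varpi M$, $\nn_m\subset\varpi^{\lceil m/2\rceil}M$ and $\varpi^{\lfloor m/2\rfloor+1}M\subset R_m$.

\begin{lem}\label{orders}
We have $R_1\nn_m\subset R_m$. A product of elements of $R_1$, two of which lie in $\nn_m$, belongs to $\pE^{m+1}\oplus\nn_m$.
\end{lem}
\begin{proof}
Expand using $R_1=\OO+\varpi M$, and note that $\nn_m$ is an $\OO$-bimodule. A term with a factor in $\varpi M$ lies in $\varpi^{\lceil m/2\rceil+1}M$ in the first case and in $\varpi^{m+1}M$ in the second. It remains to consider $\nn_m\nn_m$. This lies in $\varpi^mM\subset R_m$, and its zeroth coefficients lie in $\pE^{m+1}$ because $m_i+m_{-i}=m+1$.
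\end{proof}

Hence $R_m$ is a ring, $x\mapsto x_0$ is a ring homomorphism $R_m\to\OO/\pE^{m+1}$, and $H_m$ is a group with $[H_m:H_{m+1}]=[\nn_m:\nn_{m+1}]=q^\nu$. If $\psi$ is minimal of depth $r\ge1$, then $\dot\psi(x)=\psi(x_0)$ is a character of $F^\times H_r$.

The representation $\pi_\psi$ is compactly induced from $\dot\psi$. To see this we recall the construction of Howe and G\'erardin, which for odd $\ell$ has parameter $\mathrm{Ind}\,\psi$ by \cite{Hen}; see \cite[Proposition 1.5 and Theorem 2.5]{BW}. For $r$ odd it induces the character $\dot\psi$ of $E^\times K_{(r+1)/2}=F^\times H_r$. For $r$ even it induces an extension of a Heisenberg representation to $E^\times K_{r/2}=F^\times H_{r-1}$. This extension is determined by three properties: it has dimension $q^\nu$, it is a multiple of $\dot\psi$ on $F^\times(1+\varpi R_{r-1})$, and it has trace $\psi(\zeta)$ at each root of unity $\zeta\in E\setminus F$ of order prime to $p$. The representation of $F^\times H_{r-1}$ induced from $\dot\psi$ has all three. Indeed, conjugation by $H_{r-1}$ preserves $x_0$ modulo $\pE^{r+1}$ on $\varpi R_{r-1}$, and $\zeta$ fixes only the origin of $H_{r-1}/H_r\simeq\bigoplus_{0<i<\ell/2}\ee\sigma^{-i}$.

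Extend $\dot\psi$ by zero to $\tG(F)$. The character of its induction to $F^\times K$, also extended by zero, is
\begin{equation}\label{theta}
\theta_\psi(x)=\frac1{\vol(H_r)}\int_K\dot\psi(k^{-1}xk)\,dk .
\end{equation}
If $\psi\ne1$ lies in $\Psi_0$, then $\pi_\psi$ is likewise induced from $F^\times K$. Here $F^\times$ acts by $\psi$ and $K$ acts through the cuspidal representation of $\mathrm{GL}_\ell(\kk)$ attached to $\psi|_{\ee^\times}$, and we again write $\theta_\psi$ for the inducing character. In either case the Frobenius formula \cite{Sally}, \cite[Theorem A.14]{BH} states that for regular semisimple $\gamma$
\begin{equation}\label{frob}
\chi_\psi(\gamma)=\sum_{g\in\tG(F)/F^\times K}\theta_\psi(g^{-1}\gamma g).
\end{equation}
The terms are grouped by double cosets of $F^\times K$, and only finitely many groups have nonzero sum.

\subsection{The Averaging Lemma}

For $x\in K$ let $s(x)\le\infty$ be the supremum of the $s$ with $x\in\OF+\varpi^sM$. We write $\sim_K$ for conjugacy under $K$.

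\begin{lem}\label{average}
Let $\psi$ be minimal of depth $r\ge1$. If $x\in K$ and $s=s(x)<r$, then
\begin{equation}\label{value}
\theta_\psi(x)=q^{\nu s}\sum_{t\in E^\times,\ t\sim_Kx}\psi(t).
\end{equation}
\end{lem}
\begin{proof}
Write $x=z+\varpi^sy$ with $z\in\OF$ and $y\in M$, so that $\bar y$ is not scalar. Put $m=r-s$ and $K'=\{k\in K:k^{-1}yk\in R_m\}$.

\emph{Step 1: $K\setminus K'$ contributes nothing to \eqref{theta}.} If $s=0$ the integrand vanishes there, so let $s\ge1$; then $z$ is a unit. Split $K\setminus K'$ into the sets where $k^{-1}yk\notin R_1$ and where $k^{-1}yk\in R_1\setminus R_m$. Put $W=\varpi^mM$ for the first and $W=\nn_m$ for the second. Both sets are right invariant under $H_m\supset1+W$, so we may replace $k$ by $k(1+w)$ and average over $w\in W$. Renaming $k^{-1}xk$ and $k^{-1}yk$ as $x$ and $y$, we must show that
$$\int_W\dot\psi(x^w)\,dw=0,\qquad\text{where } x^w=(1+w)^{-1}x(1+w).$$
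We have
$$x^w=x+\varpi^s[y,w]-\varpi^sw(1+w)^{-1}[y,w].$$
The last two terms lie in $\varpi^{s+\lceil m/2\rceil}M\subset\varpi^{\lfloor r/2\rfloor+1}M\subset R_r$. So the integrand vanishes unless $x\in H_r$, which we now assume. The zeroth coefficient of the last term lies in $\pE^{r+1}$. This is clear in the first case and follows from Lemma \ref{orders} in the second. Therefore
$$\dot\psi(x^w)=\psi(x_0)\,\psi(1+x_0^{-1}\varpi^s[y,w]_0).$$
The second factor is an additive character of $W$, since $2(\lfloor r/2\rfloor+1)>r$.

To see that this character is nontrivial, choose $i\ne0$ with $y_i$ a unit in the first case, and with $y_i\notin\pE^{m_i}$ in the second. For every $e\in\OO$ the element $w=\sigma^{-i}y_i^{-1}\varpi^me$ then lies in $W$, and $[y,w]_0=\varpi^m(e-\sigma^{-i}(e))$. As $\bar x_0=\bar z$, the character takes the value $\lambda(e/z)/\lambda(\sigma^{-i}(e/z))$ at $w$. This differs from $1$ for some $e$.

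\emph{Step 2: the integral over $K'$.} If $K'$ is empty, both sides of \eqref{value} vanish. Otherwise $\bar y$ is conjugate to an element of $\ee\setminus\kk$. Then $\OF[y]\simeq\OO$ and the lattice $\OO$ is free of rank one over $\OF[y]$, so $y$ is $K$-conjugate into $\OO$. We may thus assume $y\in\OO$.

We claim that $K'$ is the union of the $\ell$ cosets $\sigma^jH_m$, which it clearly contains. Let $k\in K'$ and $y'=k^{-1}yk$. Then $\bar y'\in\ee$ is a Galois conjugate of $\bar y$. After replacing $(y,k)$ by a suitable $(\sigma^{-j}y\sigma^j,\sigma^{-j}k)$ we have $\bar y'=\bar y$, so $\bar k$ commutes with $\bar y$ and $k\in R_1$. Now
$$yk-ky'_0=k(y'-y'_0)\in R_1\nn_m\subset R_m .$$
For $i\neq0$ the $i$-th coefficient on the left is $(y-\sigma^i(y_0'))k_i$, a unit times $k_i$. Hence $k\in H_m$, as claimed.

Conjugation by $H_m$ preserves $R_m$ and preserves zeroth coefficients modulo $\pE^{m+1}$. Since $\varpi^sR_m\subset R_r$, the integrand equals $\psi(\sigma^{-j}(x))$ on $\sigma^jH_m$. Finally $[H_m:H_r]=q^{\nu s}$.
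\end{proof}

\subsection{The Remainder}

For any character $\psi$ of $E^\times$ and $a\in\A$ define
$$\epsilon_\psi(a)=\Delta(a)\chi_\psi(a)-\sum_{t\sim a}\psi(t).$$
The identities \eqref{twist} hold for $\epsilon_\psi$ as well.

\begin{prop}\label{remainder}
Let $\psi$ be minimal of depth $r\ge1$. Then $\epsilon_\psi$ vanishes outside $\A_r$, depends only on the restriction of $\psi$ to $F^\times U^r$, and is bounded by a constant independent of $\psi$ and $r$.
\end{prop}
\begin{proof}
Let the class of $\gamma$ lie outside $\A_r$. If it does not meet $F^\times K$, both terms of $\epsilon_\psi(\gamma)$ vanish. Otherwise we scale $\gamma$ into a conjugate of $K$. Every conjugate $x$ of $\gamma$ in $F^\times K$ then lies in $K$ and has $s(x)<r$. By \eqref{frob} and \eqref{value}, $\chi_\psi(\gamma)=0$ unless $\gamma$ is conjugate to some $t\in E^\times$. If $g^{-1}tg$ is $K$-conjugate into $E$, then $g\in E^\times\langle\sigma\rangle K=F^\times K$. Hence $\chi_\psi(t)=\theta_\psi(t)$. Since $\Delta(t)=q^{-\nu s(t)}$, we get $\epsilon_\psi(\gamma)=0$ in all cases.

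Next let $X\in M$ have distinct eigenvalues and let $X'$ be a conjugate of $X$. We claim that
\begin{equation}\label{deep}
\theta_\psi(1+\varpi^rX')=\begin{cases}\dfrac{q^{\nu(r-1)}}{\vol(H_1)}\displaystyle\int_K\lambda\big((k^{-1}X'k)_0\big)\,dk& \text{if }X'\in M,\\[2mm] 0&\text{otherwise.}\end{cases}
\end{equation}
The first line is \eqref{theta}. If the left side is nonzero, then $1+\varpi^rX'\in K$, and by Lemma \ref{average} $X'$ lies in $F+M$ or in a $K$-conjugate of $E$. As its eigenvalues are integral, $X'\in M$. This proves the claim.

For each of the finitely many possible $\lambda$, fix a character $\psi_\lambda$ of $E^\times$ with $\psi_\lambda(1+\varpi e)=\lambda(e)$ for $e\in\OO$. It is minimal of depth $1$. By \eqref{frob} and \eqref{deep} we have $\chi_\psi(1+\varpi^rX)=q^{\nu(r-1)}\chi_{\psi_\lambda}(1+\varpi X)$, while $\Delta(1+\varpi^rX)=q^{-\nu(r-1)}\Delta(1+\varpi X)$. The sums over $t$ also agree, since $\psi(1+\varpi^re)=\psi_\lambda(1+\varpi e)$. Thus
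$$\epsilon_\psi\big(z(1+\varpi^rX)\big)=\psi(z)\,\epsilon_{\psi_\lambda}(1+\varpi X)\qquad(z\in F^\times).$$
The right side involves only $\psi|_{F^\times}$ and $\lambda$, and each $\epsilon_{\psi_\lambda}$ is bounded on $K_1$ by Harish-Chandra's theorem.
\end{proof}

\section{Stable Transfer}\label{transfer}

\subsection{Summation over Characters}

Let $c\in F^\times$ and let $f$ be a bounded measurable function on $\A^c$ vanishing outside a compact set $\Omega\subset\A_{\tG}(F)$. For $a\in\A^c$ and $t\in E^\times\setminus F^\times$ with $Nt=c$ put
$$\mathcal{K}_r(a,t)=\sum_{\psi\in\Psi_r}\epsilon_\psi(a)\psi(t)^{-1},\qquad \St_r(f)(t)=\int_{\A^c}f(a)\mathcal{K}_r(a,t)\,da,$$
$$\St(f)(t)=f(t)+\sum_{r\ge0}\St_r(f)(t).$$
By \eqref{twist}, each term of $\mathcal{K}_r$ depends only on $\psi|_{T(F)}$.

\begin{prop}\label{fibre}
The function $\St_r(f)$ vanishes outside $F^\times U^r$ and is bounded by $C\sup|f|$, where $C$ depends on $\Omega$ but not on $r$ or $c$. The series $\St(f)$ is locally finite and converges in $L^1(dt)$, with norm bounded independently of $c$ by a multiple of $\sup|f|$. For every character $\psi$ of $E^\times$,
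\begin{equation}\label{identity}
\int_{Nt=c}\St(f)(t)\psi(t)\,dt=\int_{\A^c}f\chi_\psi\,d\eta^c .
\end{equation}
\end{prop}
\begin{proof}
For $r=0$ we have $F^\times U^0=E^\times$, and the bound holds because $\Psi_0$ is finite, each $\epsilon_\psi$ is bounded on $\Omega$, and $\Omega$ has compact preimage in each torus.

Let $r\ge1$. By \eqref{Tj}, Proposition \ref{remainder} and Lemma \ref{volume}, $\mathcal{K}_r(\bullet,t)$ is $O(q^{(\ell-1)r})$ and lives on a set of volume $O(q^{-(\ell-1)r})$. This gives the bound. If $\xi$ is a character of $E^\times/F^\times U^r$, then multiplication by $\xi$ permutes the characters of $T(F)$ of depth $r$, and $\epsilon_{\psi\xi}=\epsilon_\psi$ for $\psi\in\Psi_r$. Hence $\mathcal{K}_r(a,t)=\xi(t)^{-1}\mathcal{K}_r(a,t)$ for all $\xi$, which gives the support.

The closed subgroups $F^\times U^r$ decrease to $F^\times$, so the series is locally finite on the regular set. By Lemma \ref{volume}, $\St_r(f)$ has $L^1$ norm $O(q^{-(\ell-1)r}\sup|f|)$, so we may integrate term by term.

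If $c$ is not a norm, both sides of \eqref{identity} vanish. Otherwise we may assume by \eqref{twist} that $\psi\in\bigcup_r\Psi_r$. Orthogonality of characters of $T(F)$ and \eqref{weyl} give, respectively,
$$\int\sum_r\St_r(f)\,\psi\,dt=\int_{\A^c}f\epsilon_\psi\,da,\qquad \int f\psi\,dt=\int_{\A^c}f(a)\sum_{t\sim a}\psi(t)\,da .$$
These add up to $\int f\Delta\chi_\psi\,da=\int f\chi_\psi\,d\eta^c$.
\end{proof}

\subsection{The $\mathrm{SL}_\ell(F)$ Case}

\begin{proof}[Proof of Theorem \ref{MAINSL}]
Take $c=1$ and set
$$\St_\phi=\St,\qquad \langle\Theta_\phi,f\otimes g\rangle=\int_{T(F)}\St(f)g\,d\mu_T .$$
Each $\St_r(f)$ is a finite combination of characters, so $\St(f)\in C^\infty_{\mu_T}(T(F))$ by Proposition \ref{fibre}. The formula for $\mathfrak{R}_{\Theta_\phi}$ holds by definition, and the one for $\mathfrak{L}_{\Theta_\phi}$ is \eqref{identity}. We saw in \S\ref{notation} that $f_h\in C_b^\infty(\A_G)$.

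It remains to show that $\St(f_h)$ extends smoothly across the centre. Fix a nontrivial additive character $\Lambda$ of $\kk$. For $\psi$ minimal of depth $r\ge1$ write $\lambda(e)=\Lambda(\Tr be)$ with $b\in\ee\setminus\kk$, so that
\begin{equation}\label{b}
\dot\psi(1+\varpi^rX)=\lambda(X_0)=\Lambda(\tr b\bar X)\qquad(X\in M).
\end{equation}
If $\pi_\psi$ had a nonzero vector fixed by $L=K_r\cap G(F)$, then $\dot\psi$ would be trivial on some $K_r\cap gLg^{-1}$. By the Cartan decomposition, this group contains a $K$-conjugate of the group of upper unitriangular matrices in $K_r$. Then $b$ would be orthogonal to the nilradical of a Borel subalgebra, hence triangularizable over $\kk$, which it is not.

So if $h$ is bi-invariant under $K_j\cap G(F)$ with $j\ge1$, then $\pi_\psi(h)=0$ in depth $r\ge j$. By \eqref{identity}, $\St(f_h)$ agrees with a $T_j$-invariant function.
\end{proof}

\subsection{The $\mathrm{GL}_\ell(F)$ Case}

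\begin{proof}[Proof of Theorem \ref{MAINGL}]
Define $\St_{\widetilde\phi}(f)$ by applying $\St$ on each $\A^c$, and define $\Theta_{\widetilde\phi}$ as above. The function $\St_{\widetilde\phi}(f)$ vanishes unless $Nt$ lies in the compact set $\det\Omega$, and $N$ is proper. By Proposition \ref{fibre} it is integrable, and integrating \eqref{identity} over $c$ gives the formula for $\mathfrak{L}_{\Theta_{\widetilde\phi}}$.

By \eqref{twist}, each $\St_r$ commutes with translation by $F^\times$. If $f$ is invariant under an open subgroup $Z\subset F^\times$, then $\St_r(f)$ is therefore invariant under $ZT_{r+1}$, which is open in $E^\times$. So $\St_{\widetilde\phi}(f)$ is locally constant on the regular set. If $f=f_h$, the argument above shows that it is invariant under a single group $ZT_j$.
\end{proof}

\begin{rem}\label{necessary}
Both conditions we made explicit in the definition of $C_b^\infty$ are needed. Choose disjoint nonempty compact open sets $B_m\subset\A^1$ of split classes shrinking to the singular point with eigenvalues $\varpi^\ell,\dots,\varpi^\ell,\varpi^{-\ell(\ell-1)}$. Close to this point the supercuspidal $\chi_\psi$ vanish by \eqref{frob}, and $\chi_1=\ell!/\Delta$ on split classes by \cite{vanDijk}. Put $v_m=\int_{B_m}\chi_1\,d\eta_G>0$. The unbounded function $\sum_m v_m^{-1}\mathbf{1}_{B_m}$ is not integrable against $\chi_1$.

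Now let $Z_m=1+\varpi^m\OF$ and $f=\sum_m\mathbf{1}_{Z_mB_m}$, summed over large $m$. This is bounded and locally constant on $\A$. For $z\in F^\times$ near $1$ and $t\in T(F)$ we find $\St(f)(zt)=\sum_mv_m\mathbf{1}_{Z_m}(z)$, which is not locally constant. For such $f$, Proposition \ref{fibre} still provides an integrable, compactly supported transfer.
\end{rem}

\section{Computation of the Kernel}\label{explicit}

By construction, both $\Theta_\phi$ and $\Theta_{\widetilde\phi}$ are given by integrating over $a$ the measure
\begin{equation}\label{kernel}
\Theta(a,\bullet)=\frac1{\Delta(a)}\Big(\sum_{t'\sim a}\delta_{t'}+\sum_{r\ge0}\mathcal{K}_r(a,t)\,dt\Big)
\end{equation}
on $\{t:Nt=\det a\}$. The sum over $r$ is finite, since $a\notin\A_r$ for large $r$. To evaluate it we need the integral in \eqref{deep}.

\subsection{A Fourier Transform over the Residue Field}

For nilpotent $X\in\bar M=\mathrm{End}_\kk(\ee)$ put $Q(X)=\prod_{0<i<\dim\ker X}(1-q^i)$. For a function $g$ on $\ee$, define $\I g$ on $\bar M$ by
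$$\I g(X)=\begin{cases}g(z)Q(X-z)&\text{if $X-z$ is nilpotent for some $z\in\kk$,}\\ \sum_{e\in\ee,\ e\text{ conjugate to }X}g(e)&\text{otherwise.}\end{cases}$$
Call a character $\alpha$ of $\ee^\times$ regular if it does not factor through the norm, and put $\alpha(0)=0$. Green's formula \cite{Green} states that for regular $\alpha$, the function $\I\alpha$ is the character of the cuspidal representation $\Pi$ attached to $\alpha$, extended by zero.

Let hats denote the unnormalized Fourier transforms with kernels $\Lambda(\tr XY)$ on $\bar M$ and $\Lambda(\Tr xy)$ on $\ee$. The following is a case of a theorem of Springer, Kazhdan and Letellier \cite{Springer,Kazhdan,Let}. For prime $\ell$ it can be deduced from Kondo's Gauss sum \cite{Kondo}.

\begin{lem}\label{finite}
If $g(0)=0$, then $\widehat{\I g}=q^\nu\,\I\widehat g$.
\end{lem}
\begin{proof}
An element of $\ee\setminus\kk$ has $q^\nu Q(0)$ conjugates in $\bar M$. Hence $\sum_X\I g(X)-q^\nu Q(0)\sum_eg(e)$ is a fixed multiple of $\sum_{z\in\kk}g(z)$. The multiple is zero, as we see by taking for $g$ a regular character trivial on $\kk^\times$; one exists because $\tau>q-1$.

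Let $\alpha$ be regular. The operator $\sum_Y\Lambda(\tr Y)\Pi(Y)$ is scalar, and by the above its trace is $\sum_Y\I(\alpha\cdot\Lambda\circ\Tr)(Y)=q^\nu Q(0)\widehat\alpha(1)$. So the scalar is $q^\nu\widehat\alpha(1)$. For invertible $X$ it follows that
$$\widehat{\I\alpha}(X)=q^\nu\widehat\alpha(1)\tr\Pi(X^{-1})=q^\nu\,\I\widehat\alpha(X).$$
For singular $X$ the right side vanishes. So does the left, by cuspidality, since $Xu=X$ for all $u$ in the unipotent radical of the stabilizer of a line in $\ker X$.

The identity persists when $g$ is multiplied by $\Lambda(z\Tr)$ with $z\in\kk$, as this translates both sides by $z$. It remains to see that the functions $\alpha\cdot\Lambda(z\Tr)$ span all functions on $\ee^\times$. If $v$ annihilates them all, then every $v\cdot\Lambda(z\Tr)$ is constant on the fibres of the norm. So $\Tr$ is constant on any fibre where $v\ne0$. But a fibre of the norm has $\tau$ elements, and a fibre of the trace has only $q^{\ell-1}$.
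\end{proof}

Apply the lemma to the characteristic function of $\{b\}$. By \eqref{deep} and \eqref{b}, for $X\in M$ with distinct eigenvalues,
\begin{equation}\label{shell}
\theta_\psi(1+\varpi^rX)=q^{\nu(r-1)}\sum_{b'\text{ conjugate to }b}\Lambda(\tr b'\bar X)=q^{\nu r}\,\I\lambda(\bar X).
\end{equation}

\subsection{The Formula for $\Theta$}

Let $X$ be regular semisimple and topologically nilpotent, meaning that its eigenvalues have positive valuation. Put
$$\Xi(X)=\sum_{g:\ g^{-1}Xg\in M}Q\big(\overline{g^{-1}Xg}\big),$$
summed as in \eqref{frob}. By Green's formula, $\Xi(X)=\chi_\psi(1+X)$ for every $\psi\ne1$ in $\Psi_0$.

Fix $a\in\A$. The integers $r\ge0$ for which $a$ contains an element $z(1+\varpi^rX)$, with $z\in F^\times$ and $X$ topologically nilpotent, form an interval $0\le r<n$. If $n\ge1$, choose $z(1+Y)$ in $a$ with $\varpi^{1-n}Y$ topologically nilpotent. Put $\rho_0=1$ and $\rho_j=[T_0:T_j]\mathbf{1}_{zU^j}$ for $1\le j\le n$.

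\begin{thm}\label{formula}
On $\{t:Nt=\det a\}$ we have
$$\Theta(a,\bullet)=\frac1{\Delta(a)}\sum_{t'\sim a}(\delta_{t'}-\rho_n\,dt)+\Big(\chi_1(a)+\sum_{r=0}^{n-1}q^{\nu r}\,\Xi(\varpi^{-r}Y)(\rho_{r+1}-\rho_r)\Big)dt .$$
\end{thm}
\begin{proof}
Let $\psi\ne1$ lie in $\Psi_r$, and suppose first that $r\ge n$. We claim that \eqref{value} holds for every $x\in K$ with a scalar multiple in $a$. By Lemma \ref{average} we may assume $s(x)\ge r$. If $r\ge1$, write $x=z'(1+\varpi^rX)$ with $X\in M$; if $r=0$, put $X=x$. Since $r\ge n$, the reduction $\bar X$ is not a scalar plus a nilpotent, and so $s(x)=r$. As in Step 2 of Lemma \ref{average}, $X$ is $K$-conjugate into $\OO$ exactly when $\bar X$ is conjugate into $\ee$. The claim now follows from \eqref{shell}, or from Green's formula if $r=0$. The first paragraph of the proof of Proposition \ref{remainder} then gives $\epsilon_\psi(a)=0$.

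Suppose that $r<n$. By \eqref{frob}, \eqref{deep} and \eqref{shell}, or by the description of $\Xi$ if $r=0$,
$$\chi_\psi(a)=\psi(z)q^{\nu r}\,\Xi(\varpi^{-r}Y).$$
Any $t'\sim a$ lies in $zU^n$, so that $\psi(t')=\psi(z)$. By \eqref{Tj} there is $t_a\in zU^n$ with $Nt_a=\det a$, and $\psi(z)=\psi(t_a)$. Orthogonality of characters gives
$$\sum_{1\ne\psi\in\Psi_r}\psi(t_a/t)=\rho_{r+1}(t)-\rho_r(t).$$
Insert these values in \eqref{kernel}, together with $\epsilon_1(a)=\Delta(a)\chi_1(a)-\sum_{t'\sim a}1$. The terms indexed by $t'$ telescope to $-\rho_n$.
\end{proof}

\subsection{Comparison with Johnstone's Formula}

Let $p>2\ell$. To reach the constants of \cite{J} we insert the local character expansion of one representation of depth zero. By \cite[Lemma 5.1 and Proposition 5.3]{LCE} and \cite[Theorem 3.5.2]{DeBLCE},
$$\Xi(X)=\sum_LC_LB^L(1+X),\qquad C_L=\frac{(-1)^{\ell+r_L}\,\ell\,(r_L-1)!}{w_L}.$$
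Here $L$ runs over the classes of Levi subgroups, $r_L$ is the number of blocks of $L$, $w_L$ is the order of its relative Weyl group, and $B^L$ is the character induced from the trivial representation of $L$. Let $\Phi_L$ be the root system of $L$ and $x_L=q^{|\Phi_L|/2}$. The formula of \cite{vanDijk} for $B^L$ gives $q^{\nu r}B^L(1+\varpi^{-r}Y)=x_L^rB^L(a)$.

Let $k$ be the largest $j\le n$ with $\rho_j(t)\ne0$. Summation by parts gives
$$\sum_{r=0}^{n-1}x^r(\rho_{r+1}-\rho_r)=P(x)+x^n\rho_n,\qquad P(x)=-1-\tau(x-1)\frac{(xq^{\ell-1})^k-1}{xq^{\ell-1}-1}.$$
If $a$ does not meet $E^\times$, then $\Theta(a,\bullet)=\chi_1(a)\,dt$ for $n=0$, and for $n\ge1$
$$\Theta(a,\bullet)=\Big(\chi_1(a)+\sum_LC_LB^L(a)\big(P(x_L)+x_L^n\rho_n\big)\Big)dt .$$
The cases $k=0$, $0<k<n$ and $k=n$ are the three corresponding lines in the definition of $\Theta^+$ in \cite[\S4.1]{J}.

If $a$ meets $E^\times$, only $L=\tG$ contributes and $\Delta(a)=q^{-\nu n}$. The terms in $\rho_n$ cancel, leaving
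$$\Theta(a,\bullet)=\frac1{\Delta(a)}\sum_{t'\sim a}\delta_{t'}+\ell P(q^\nu)\,dt .$$
This agrees with \cite{J} once two terms printed there are removed: the multiple of $d\mu_T$ in $\delta^T$, and the summand $\ell q^\nu$ in the case $k=0<n$. As a check, for $n=0$ the printed kernel has total mass $\ell-1$, whereas the mass must be $\chi_1(a)=0$.

\end{document}
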